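\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Automorphy of Scholl representations with QM]
{A short proof of the automorphy of Scholl representations with quaternion multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

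\begin{abstract}
Atkin, Li, Liu and Long proved that a compatible family of degree-$4$ Scholl
representations with quaternion multiplication over a biquadratic field is
automorphic. Their proof combines Serre's conjecture with three modularity
lifting theorems and Tate's vanishing theorem. We deduce the same result,
including the Euler factors at all primes, directly from Serre's conjecture.
A pigeonhole argument takes the place of the lifting theorems, and Hilbert's
Theorem 90 takes the place of Tate's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a $2$-dimensional space of weight $\kappa$ cusp forms for a
noncongruence subgroup, and let $\{\rho_\ell\}$ be the family of degree-$4$
representations of $G=\Gal(\overline\Q/\Q)$ attached to it by the construction
of Scholl \cite{Sch85}. The first such families were shown to be automorphic
one at a time, by the Faltings--Serre method \cite{LLY,ALL,Long}. Atkin, Li,
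Liu and Long \cite[Theorem 4.3.1]{ALLL} then found a general theorem. Suppose
that, after extending scalars to a real number field, the family has quaternion
multiplication (QM) over a biquadratic field $K$. Then its $L$-function comes
from $\GL_2$ over each quadratic subfield of $K$, and also from
$\GL_2\times\GL_2$ and $\GL_4$ over $\Q$. The purpose of this paper is to give
a simpler proof of that theorem.
\smallskip

In \cite{ALLL}, Tate's theorem $\mathrm H^2(G,\C^\times)=0$ is used to write
$\rho_\ell^\vee=\eta_\ell\otimes\gamma$, where both factors have degree $2$ and
$\gamma$ has finite image. The main task is the modularity of $\eta_\ell$. It
is treated at one large prime $\ell$, in three cases according to the reduction
of $\eta_\ell$, by Serre's conjecture, two lifting theorems of Skinner and
Wiles, and one of Diamond, Flach and Guo. Later work reaches more
representations: Liu and Yu \cite{LY} treat systems of $\mathrm{GO}_4$-type,
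and Li, Liu and Long \cite{LLL} treat systems potentially of $\GL_2$-type. The
latter paper again uses Tate's theorem and modularity lifting, together with a
study of residual images. Today one could also quote the known cases of the
Fontaine--Mazur conjecture \cite{KisFM,Pan}, which amounts to using stronger
lifting theorems.
\smallskip

Our method is to let $\ell$ vary. Serre \cite[\S\S4.8--4.9]{Se87} showed that
his conjecture, applied at infinitely many primes, yields the modularity of
compatible systems of degree $2$; see also \cite[\S10]{KW} and
\cite[Theorem 2]{GY}. These results do not apply to $\{\eta_\ell\}$, which need
not be compatible. Indeed, the QM operators for different $\ell$ are not assumed
to be related, and $\Tr\gamma$ vanishes outside $G_K$, so that $\Tr\eta_\ell$
cannot be read off from $\Tr\rho_\ell$. The observation of this paper is that
compatibility of the \emph{product} is enough. We construct $\gamma$ in advance
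from $K$ alone (Lemma \ref{gamma}) and run Serre's argument on the traces of
$\eta_\ell\otimes\gamma$ (Proposition \ref{criterion}). This gives a newform
$f$ with $\Tr\rho_\ell^\vee=\Tr(\rho_{f,\ell}\otimes\gamma)$. Since
$\gamma\otimes\gamma^\vee$ is a sum of characters, $\gamma$ can then be
cancelled up to a harmless twist, and we obtain
\[
\rho_\ell^\vee\simeq\rho_{f,\ell}\otimes\gamma\qquad\text{for every }\ell
\]
(Theorem \ref{main}). We never have to prove beforehand that $\eta_\ell$ or its
reduction is irreducible, and we need neither projective representations nor
Hodge--Tate weights over fields other than $\Q_\ell$.

The tensor decomposition, and the idea of getting oddness from a coefficient
field without $\sqrt{-1}$, are due to \cite{ALLL}; we give shorter proofs of
both. The pigeonhole argument and the way of bounding the level are Serre's.
Ribet's treatment of $\Q$-curves \cite{Ri92} is an earlier instance of twisting
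followed by Serre's argument. We use Serre's conjecture with its prescribed
weight and level, as proved in \cite{KW,Kis}, whereas \cite{ALLL} quotes only
the qualitative statement. The proof of the conjecture does of course involve
lifting theorems. Our point is that none has to be applied on top of it.
\smallskip

Section 2 contains the modularity criterion and \S3 the algebra of QM. The main
theorem is proved in \S4, where we also identify the Euler factors that enter
the Atkin and Swinnerton-Dyer congruences. In \S5 the same argument is applied
to degree $2$ and to QM over a quadratic field.

\subsection{Notation}
For a number field $k\subset\overline\Q\subset\C$ put
$G_k=\Gal(\overline\Q/k)$. Let $c\in G$ be complex conjugation. At a prime $p$
we have a decomposition group $G_p$, its inertia group $I_p$, an arithmetic
Frobenius $\Fr_p$ with inverse $\Frob_p$, and the valuation $v_p$. For a nonzero
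integer $u$ put $\theta_u(g)=g(\sqrt u)/\sqrt u$.

All representations are continuous. For each $\ell$ we fix an isomorphism
$\C\simeq\Ql$, through which algebraic numbers and Artin representations are
viewed $\ell$-adically. Isomorphisms between $\ell$-adic representations are
over $\Ql$. A bar denotes the semisimplified reduction modulo the maximal ideal
$\mathfrak m_\ell$ of $\overline\Z_\ell$, and the \emph{conductor} of such a
reduction is its Artin conductor away from $\ell$. The cyclotomic character has
Hodge--Tate weight $1$ and reduction $\omega$.

For a cuspidal newform $f$ of weight at least $2$, Deligne's representation
$\rho_{f,\ell}$ satisfies $\Tr\rho_{f,\ell}(\Fr_p)=a_p(f)$ for $p\ne\ell$ prime
to the level. It is absolutely irreducible \cite[Theorem 2.3]{Ri77}.

\section{Modularity of a degree two tensor factor}

In this section we recall Serre's conjecture and derive from it a criterion for
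families that are tensor products with a fixed Artin representation. Fix an
integer $\kappa\ge2$.

\subsection{Weight and level of the reductions}

\begin{theorem}[Serre's conjecture \cite{Se87,KW,Kis}]\label{serre}
Let $\ell$ be an odd prime. Every odd irreducible representation
$G\to\GL_2(\overline\F_\ell)$ is isomorphic to $\bar\rho_{f,\ell}$ for a
newform $f$ whose weight is its Serre weight and whose level is its conductor.
\end{theorem}

\begin{cor}\label{dichotomy}
Let $\ell>\kappa$ and let $\eta:G\to\GL_2(\Ql)$ be odd and crystalline at
$\ell$ with Hodge--Tate weights $\{0,\kappa-1\}$. Suppose that the conductor of
$\bar\eta$ divides $N$. Then either $\bar\eta\simeq\bar\rho_{f,\ell}$ for a
newform $f$ of weight $\kappa$ and level dividing $N$, or
$\bar\eta\simeq\bar\alpha\oplus\bar\beta\omega^{\kappa-1}$ for Dirichlet
characters $\alpha,\beta$ modulo $N$.
\end{cor}

\begin{proof}
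By Fontaine--Laffaille theory (\cite{FL}; see \cite[\S4]{BM}), $I_\ell$ acts on
the reduction of a stable lattice by
\[
\begin{pmatrix}\omega^{\kappa-1}&*\\0&1\end{pmatrix}
\quad(\text{peu ramifi\'e if }\kappa=2)
\qquad\text{or}\qquad
\begin{pmatrix}\omega_2^{\kappa-1}&0\\0&\omega_2^{\ell(\kappa-1)}\end{pmatrix},
\]
where $\omega_2$ is a fundamental character of level $2$. Both have Serre weight
$\kappa$ by definition \cite[\S2]{Se87}, so Theorem \ref{serre} settles the
irreducible case. If $\bar\eta$ is a sum of two characters, their restrictions
to $I_\ell$ are powers of $\omega$, which rules out the second shape. So the
characters are $\bar\alpha$ and $\bar\beta\omega^{\kappa-1}$, with
$\bar\alpha,\bar\beta$ unramified at $\ell$ and of conductor dividing $N$. Take
for $\alpha,\beta$ their Teichm\"uller lifts.
\end{proof}

The level is controlled by the following crude form of \cite[\S4.9]{Se87}.

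\begin{lemma}\label{conductor}
For $p\ne\ell$, the exponent of $p$ in the conductor of
$\bar\eta:G\to\GL_2(\overline\F_\ell)$ is at most $4+4v_p(\#\bar\eta(G))$.
\end{lemma}

\begin{proof}
Let $V$ be the space of $\bar\eta$, let $R_0\supset R_1\supset\cdots$ be the
lower ramification groups of $\bar\eta(G_p)$, and put $e=\#R_0$. Since
$\#R_i\le2(\#R_i-1)$ whenever $R_i\ne1$, the exponent is
\[
\sum_{i\ge0}\frac{\#R_i}{e}\dim(V/V^{R_i})\le\frac4e\sum_{i\ge0}(\#R_i-1).
\]
The last sum is the exponent of the different of the extension of $\Q_p$ cut out
by $\bar\eta$. It is at most $e-1+e\,v_p(e)$
\cite[IV, \S1 and III, \S6]{SeLF}.
\end{proof}

\subsection{A modularity criterion}
Consider representations $r_\ell:G\to\GL_{2d}(\Q_\ell)$, one for each prime
$\ell$, such that the following hold for some integer $D\ge1$.
\begin{itemize}
\item[(S1)] For each prime $p\nmid D$ there is an integer $t_p$, with
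$|t_p|\le2d\,p^{(\kappa-1)/2}$, such that every $r_\ell$ with $\ell\ne p$ is
unramified at $p$ and has $\Tr r_\ell(\Fr_p)=t_p$.
\item[(S2)] For $\ell\nmid D$, the representation $r_\ell$ is crystalline at
$\ell$, and its Hodge--Tate weights are $0$ and $\kappa-1$, each $d$ times.
\end{itemize}

\begin{prop}\label{criterion}
Let $\{r_\ell\}$ satisfy {\rm(S1)} and {\rm(S2)}, and let $\gamma$ be an Artin
representation of $G$ of degree $d$. Suppose that for all $\ell$ in a set
$\mathcal L$ of positive density we have $r_\ell\simeq\eta_\ell\otimes\gamma$
with $\eta_\ell:G\to\GL_2(\Ql)$ odd. Then there is a newform $f$ of weight
$\kappa$ such that
\[
\Tr r_\ell=\Tr(\rho_{f,\ell}\otimes\gamma)\qquad\text{for every prime }\ell.
\]
\end{prop}

\begin{proof}
Enlarge $D$ to be divisible by the primes up to $\kappa$ and the primes where
$\gamma$ ramifies, and remove its divisors from $\mathcal L$. For $p\nmid D$ and
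$\ell\in\mathcal L$, the restriction $\gamma|_{G_p}$ is a sum of unramified
characters, so $r_\ell|_{G_p}$ is a sum of $d$ unramified twists of
$\eta_\ell|_{G_p}$. Hence $\eta_\ell$ is unramified outside $D\ell$ and is
crystalline at $\ell$ with weights $\{0,\kappa-1\}$.

We first bound the conductors. Put $n=(2d)!$. The congruence
$x^n\equiv1\pmod{p^m}$ has at most $2n$ solutions, so the primes $\ell$ with
$p^m\mid\ell^n-1$ have density at most $2n/\varphi(p^m)$. Fix $m$ so large that
$\mathcal L$ remains infinite when these primes are removed for every $p\mid D$,
and remove them. The part of $\#\GL_{2d}(\F_\ell)$ prime to $\ell$ divides
$(\ell^n-1)^{2d}$, so now $v_p(\#\GL_{2d}(\F_\ell))\le2dm$ for $p\mid D$ and
$\ell\in\mathcal L$. On $H=\ker\gamma$ we have
$r_\ell\simeq\eta_\ell^{\oplus d}$. Thus $\bar\eta_\ell(H)$ is a quotient of
$r_\ell(H)$, which in a suitable basis is a closed subgroup of
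$\GL_{2d}(\Z_\ell)$. As the kernel of $\GL_{2d}(\Z_\ell)\to\GL_{2d}(\F_\ell)$ is
pro-$\ell$,
\[
v_p(\#\bar\eta_\ell(G))\le v_p([G:H])+2dm\qquad(p\mid D,\ \ell\in\mathcal L).
\]
By Lemma \ref{conductor}, the conductors of these $\bar\eta_\ell$ all divide one
power $N$ of $D$.

Now list the sequences $(a_p)_{p\nmid D}$ of the following two kinds:
\begin{itemize}
\item[(i)] $a_p=a_p(f)$, with $f$ a newform of weight $\kappa$ and level
dividing $N$;
\item[(ii)] $a_p=\alpha(p)+\beta(p)p^{\kappa-1}$, with $\alpha,\beta$ Dirichlet
characters modulo $N$.
\end{itemize}
The list is finite. By Corollary \ref{dichotomy}, for each $\ell\in\mathcal L$
some sequence on it satisfies
$\Tr\eta_\ell(\Fr_p)\equiv a_p\pmod{\mathfrak m_\ell}$, and hence
\[
t_p\equiv a_p\Tr\gamma(\Fr_p)\pmod{\mathfrak m_\ell},
\]
for all $p\nmid D\ell$. One sequence serves for infinitely many $\ell$. For that
sequence, the algebraic integer $t_p-a_p\Tr\gamma(\Fr_p)$ has norm divisible by
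infinitely many primes, so
\begin{equation}\label{traces}
t_p=a_p\Tr\gamma(\Fr_p)\qquad\text{for all }p\nmid D.
\end{equation}

Take a prime $p\nmid D$ that splits completely in $\Q(\mu_N)$ and in the fixed
field of $H$. A sequence of kind (ii) would give
$t_p=d(1+p^{\kappa-1})>2d\,p^{(\kappa-1)/2}$, contrary to (S1). So the sequence
comes from a newform $f$. The assertion for every $\ell$ follows from
\eqref{traces}, (S1) and Chebotarev's theorem.
\end{proof}

\section{Quaternion multiplication and tensor products}

Fix integers $s,t$ such that $K=\Q(\sqrt s,\sqrt t)$ has degree $4$, and put
$\Theta=\{1,\theta_s,\theta_t,\theta_{st}\}$. In this section we construct one
Artin representation of degree $2$ with QM over $K$ and show that it is a tensor
factor of every representation of degree $4$ with QM over $K$.

\subsection{An Artin representation with quaternion multiplication}
The following is \cite[Definition 3.1.1]{ALLL}, with any degree allowed.

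\begin{definition}\label{QM}
A representation $r$ of $G$ over a field $E$ of characteristic $0$ has QM over
$\Q(\sqrt s,\sqrt t)$ if its space carries $E$-linear operators $J_s,J_t$ with
\begin{gather}
J_s^2=J_t^2=-1,\qquad J_sJ_t=-J_tJ_s,\label{quat}\\
r(g)J_ur(g)^{-1}=\theta_u(g)J_u\qquad(g\in G,\ u=s,t).\label{conj}
\end{gather}
\end{definition}

Then $J_{st}:=J_sJ_t$ has square $-1$, anticommutes with $J_s$ and $J_t$, and
satisfies \eqref{conj} with $u=st$. So $s$, $t$ and $st$ play symmetric roles.
The transposed operators give QM on the dual $r^\vee$.

\begin{lemma}\label{gamma}
There is an Artin representation $\gamma:G\to\GL_2(\C)$ with QM over $K$.
\end{lemma}

The use of Hilbert's Theorem 90 in the proof is a standard device in the study
of twists of automorphic forms; compare \cite{LR}.

\begin{proof}
One of $s,t,st$ is positive, and by symmetry we may take it to be $s$. Put
$k=\Q(\sqrt s)$ and choose $\tau\in G$ with $\theta_s(\tau)=-1$ and
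$\theta_t(\tau)=1$. The id\`ele class group of $k$ is
$C_k=C_k^1\times\R_{>0}$, where $C_k^1$ is the compact subgroup of classes of
absolute value $1$ and $\R_{>0}$ is embedded diagonally at the two real places.
On $C_k$ put $\phi(x)=\tau(x)/x$ and $\delta=\theta_t\circ N_{k/\Q}$.

By Hilbert's Theorem 90, $\ker\phi=C_\Q$, and there
$\delta(x)=\theta_t(x)^2=1$. So $\chi(\phi(x))=\delta(x)$ defines a continuous
character $\chi$ of the compact group $\phi(C_k^1)$. Extend it to $C_k^1$ by
Pontryagin duality, and to $C_k$ by making it trivial on $\R_{>0}$. Then
$\chi\circ\phi=\delta$ on all of $C_k$. For $a>0$, the character $\chi$ kills
the archimedean id\`eles $(a,a)$ and $(a,a^{-1})=\phi(1,a)$. It is therefore a
ray class character, and class field theory turns it into a finite order
character of $G_k$ with $\chi(\tau^{-1}h\tau)=\chi(h)\theta_t(h)$.

In its standard basis, $\gamma=\Ind_{G_k}^G\chi$ is given by
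\[
\gamma(h)=\chi(h)\begin{pmatrix}1&0\\0&\theta_t(h)\end{pmatrix}\quad(h\in G_k),
\qquad
\gamma(\tau)=\begin{pmatrix}0&\chi(\tau^2)\\1&0\end{pmatrix}.
\]
Let $j_s=\mathrm{diag}(i,-i)$ and let $j_t$ be a scalar multiple of
$\gamma(\tau)$ with square $-1$. These matrices satisfy \eqref{quat}. They
satisfy \eqref{conj} for $g\in G_k$ and for $g=\tau$, hence for all $g$.
\end{proof}

Fix $\gamma$ and its operators $j_s,j_t,j_{st}$ from now on. The matrices
$1,j_s,j_t,j_{st}$ are simultaneous eigenvectors for conjugation by $j_s$ and
$j_t$, with four different pairs of signs. So they form a basis of $M_2(\C)$,
and \eqref{conj} gives
\begin{equation}\label{twists}
\gamma\otimes\gamma^\vee\simeq\bigoplus_{\theta\in\Theta}\theta,
\qquad\gamma\otimes\theta\simeq\gamma\quad(\theta\in\Theta).
\end{equation}
For $u\in\{s,t,st\}$, the two eigenlines of $j_u$ are preserved by
$G_{\Q(\sqrt u)}$ and interchanged by the rest of $G$. If $\chi_u$ is the
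character of $G_{\Q(\sqrt u)}$ on the $i$-eigenline, then
\begin{equation}\label{induced}
\gamma\simeq\Ind_{G_{\Q(\sqrt u)}}^G\chi_u.
\end{equation}

\subsection{The complementary factor and its parity}

\begin{prop}\label{factor}
Let $r$ be a representation of $G$ of degree $4$ over a finite extension $E$ of
$\Q_\ell$, with QM over $K$.
\begin{itemize}
\item[(a)] There are a representation $\eta:G\to\GL_2(\Ql)$ and an isomorphism
$r\simeq\eta\otimes\gamma$ under which $J_u=1\otimes j_u$.
\item[(b)] If $\Tr r(c)=0$ and $-1$ is not a square in $E$, then $\eta$ is odd.
\end{itemize}
\end{prop}

\begin{proof}
(a) The $\Ql$-algebra defined by the relations \eqref{quat} has dimension at
most $4$, so $j_s$ and $j_t$ identify it with $M_2(\Ql)$. Over $\Ql$ the space
of $r$ is a module for this algebra. It therefore has the form $U\otimes\Ql^2$,
with $\dim U=2$ and $J_u=1\otimes j_u$. By \eqref{conj}, the operator
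$r(g)(1\otimes\gamma(g))^{-1}$ commutes with $J_s$ and $J_t$, so it equals
$\eta(g)\otimes1$ for a unique $\eta(g)\in\GL(U)$. The identity
$r(g)=\eta(g)\otimes\gamma(g)$ shows that $\eta$ is a continuous homomorphism.

(b) Otherwise $\eta(c)=\pm1$. Since $\gamma(c)$ commutes or anticommutes with
each of $j_s$ and $j_t$, it is a scalar multiple of one of $1,j_s,j_t,j_{st}$.
So $r(c)$ is a scalar or has the form $aJ_u$. The first case contradicts
$\Tr r(c)=0$. In the second, $a\in E$ because $r(c)$ and $J_u$ are defined over
$E$, and $1=r(c)^2=-a^2$ is again a contradiction.
\end{proof}

\section{Automorphy of Scholl representations}

\subsection{Scholl representations and their $L$-functions}
Let $\Gamma\subset\mathrm{SL}_2(\Z)$ be a noncongruence subgroup for which
Scholl's representations of $G$ in weight $\kappa$ are defined; see
\cite{Sch85} and \cite[\S4.1]{ALLL}. Let $\rho_\ell:G\to\GL_{2d}(\Q_\ell)$ be a
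compatible family attached to a $d$-dimensional subspace $S$ of
$S_\kappa(\Gamma)$. Thus the $\rho_\ell$ are the $\ell$-adic realizations of a
part of the parabolic cohomology whose Hodge decomposition is
$S\oplus\overline S$, of types $(\kappa-1,0)$ and $(0,\kappa-1)$.

The duals $r_\ell=\rho_\ell^\vee$ satisfy (S1) by compatibility and purity
\cite[\S5.3]{Sch85}. They satisfy (S2) by their motivic origin \cite{Sch96} and
the crystalline comparison theorem \cite{Fa}. Under the comparison with Betti
cohomology, $c$ acts by an involution that exchanges the two Hodge components.
Hence
\begin{itemize}
\item[(S3)] $\Tr r_\ell(c)=0$ for every $\ell$.
\end{itemize}
These three properties are also used in \cite{ALLL}, and we need nothing else
about $\rho_\ell$.

As usual, the Euler factor of the family at $p$ is computed from a member with
$\ell\ne p$, as $\det(1-p^{-z}\Fr_p\mid(\rho_\ell^\vee)_{I_p})^{-1}$. We
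normalize class field theory and the local Langlands correspondence to preserve
such factors. To state the result in automorphic terms we use three standard
facts, in which $k$ is a quadratic field and automorphic representations are
isobaric.
\begin{itemize}
\item[(A1)] The automorphic representation $\pi_f$ of a newform $f$ corresponds
to $\rho_{f,\ell}|_{G_p}$ at every prime $p\ne\ell$ \cite{Ca}.
\item[(A2)] An automorphic representation $\pi$ of $\GL_2(\A_\Q)$ has a base
change $\mathrm{BC}_k(\pi)$ to $\GL_2(\A_k)$, whose parameters at all finite
places are obtained by restriction \cite{La,AC}.
\item[(A3)] An automorphic representation $h$ of $\GL_n(\A_k)$ has an
automorphic induction $\mathrm{AI}(h)$ to $\GL_{2n}(\A_\Q)$, whose parameters at
all finite places are obtained by induction \cite{AC,He}.
\end{itemize}
For the statements about parameters at ramified places in (A2) and (A3), see
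\cite[Lemma VII.2.6]{HT}.

\subsection{Degree $4$ representations with QM over a biquadratic field}
For $F$ real, part (2) below is \cite[Theorem 4.3.1]{ALLL} together with the
statement that follows it there.

\begin{theorem}\label{main}
Let $\{\rho_\ell\}$ be a compatible family of degree-$4$ Scholl representations
attached to a $2$-dimensional subspace of $S_\kappa(\Gamma)$. Let $F$ be a
number field not containing $\sqrt{-1}$, for example a real one. Suppose that
$\rho_\ell\otimes F_\lambda$ has QM over the biquadratic field
$\Q(\sqrt s,\sqrt t)$ for every $\ell$ and every place $\lambda\mid\ell$ of $F$.
\begin{itemize}
\item[(1)] There is a newform $f$ of weight $\kappa$ such that
$\rho_\ell^\vee\simeq\rho_{f,\ell}\otimes\gamma$ for every $\ell$.
\item[(2)] For $u\in\{s,t,st\}$ let
$h_u=\mathrm{BC}_{\Q(\sqrt u)}(\pi_f)\otimes\chi_u$, an automorphic
representation of $\GL_2(\A_{\Q(\sqrt u)})$. Let
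$\pi_\gamma=\mathrm{AI}(\chi_s)$ and $\Pi=\mathrm{AI}(h_s)$, automorphic
representations of $\GL_2(\A_\Q)$ and $\GL_4(\A_\Q)$. Then
\[
L(z,\rho_\ell^\vee)=L(z,h_s)=L(z,h_t)=L(z,h_{st})
=L(z,\pi_f\times\pi_\gamma)=L(z,\Pi),
\]
with equality of the Euler factors over every rational prime.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Some automorphism of the Galois closure of $F(\sqrt{-1})$ fixes $F$ and
moves $\sqrt{-1}$. By Chebotarev's theorem, there is a set $\mathcal L$ of
positive density consisting of primes $\ell\equiv3\pmod4$ that have a place
$\lambda$ with $F_\lambda=\Q_\ell$. Choose this $\lambda$ for
$\ell\in\mathcal L$, and any $\lambda$ for the other $\ell$. Proposition
\ref{factor}, applied to $\rho_\ell^\vee\otimes F_\lambda$, gives
$\rho_\ell^\vee\simeq\eta_\ell\otimes\gamma$ for all $\ell$. By (S3),
$\eta_\ell$ is odd for $\ell\in\mathcal L$. So Proposition \ref{criterion}
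provides a newform $f$ with
$\Tr(\eta_\ell\otimes\gamma)=\Tr(\rho_{f,\ell}\otimes\gamma)$ for all $\ell$.

Multiply this identity by $\Tr\gamma^\vee$. By \eqref{twists}, the
representations
\[
\bigoplus_{\theta\in\Theta}\eta_\ell\otimes\theta\qquad\text{and}\qquad
\bigoplus_{\theta\in\Theta}\rho_{f,\ell}\otimes\theta
\]
have the same trace, hence the same composition factors. The irreducible
representation $\rho_{f,\ell}$ is thus a composition factor of some
$\eta_\ell\otimes\theta$. Both have degree $2$, so
\begin{equation}\label{cancel}
\eta_\ell\simeq\rho_{f,\ell}\otimes\theta
\qquad\text{for some $\theta\in\Theta$ depending on $\ell$.}
\end{equation}
Since $\theta\otimes\gamma\simeq\gamma$, this proves (1).

(2) By (1), \eqref{induced} and the projection formula,
\[
\rho_\ell^\vee\simeq\rho_{f,\ell}\otimes\Ind_{G_{\Q(\sqrt u)}}^G\chi_u
\simeq\Ind_{G_{\Q(\sqrt u)}}^G
\bigl(\rho_{f,\ell}|_{G_{\Q(\sqrt u)}}\otimes\chi_u\bigr).
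\]
Let $p$ be any prime and take any $\ell\ne p$. By (A1) and (A2), the
representation in parentheses corresponds to $h_u$ at every place above $p$.
Euler factors are invariant under induction, so $\rho_\ell^\vee$ and $h_u$ have
the same factor over $p$, and by (A3) so does $\Pi$. Finally, $\pi_f$ and
$\pi_\gamma$ correspond at $p$ to $\rho_{f,\ell}$ and $\gamma$. Their
Rankin--Selberg factor is therefore the factor of $\rho_{f,\ell}\otimes\gamma$.
\end{proof}

\subsection{The Euler factors in the Atkin and Swinnerton-Dyer congruences}
Under further hypotheses on the operators $J_u$, three-term congruences for
their eigenforms in $S$ are derived in \cite[\S4.3]{ALLL} from Scholl's $p$-adic
theory. That derivation does not use automorphy, and we do not repeat it.
Automorphy enters \cite[Theorem 4.3.2]{ALLL} only through the following
description of the coefficients of the congruences.

\begin{cor}
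In the situation of Theorem \ref{main}, fix $\ell$ and $u$. For a prime $p$
split in $\Q(\sqrt u)$ and unramified for $\rho_\ell$, let $x^2-A_\pm x+B_\pm$
be the characteristic polynomials of $\rho_\ell(\Frob_p)$ on the
$\pm i$-eigenspaces of $J_u$. If $p\ne\ell$, the factors of $L(z,h_u)$ at the
two places above $p$ are $(1-A_\pm p^{-z}+B_\pm p^{-2z})^{-1}$.
\end{cor}

\begin{proof}
By transposition we may work with $\rho_\ell^\vee(\Fr_p)$. On $G_{\Q(\sqrt u)}$
we have $\gamma=\chi_u\oplus\chi_u'$, where $\chi_u'$ is the conjugate of
$\chi_u$ under $\Gal(\Q(\sqrt u)/\Q)$. By Proposition \ref{factor}(a), the two
eigenspaces afford $\eta_\ell\otimes\chi_u$ and $\eta_\ell\otimes\chi_u'$. By
\eqref{twists}, multiplication by any $\theta\in\Theta$ preserves the pair
$\{\chi_u,\chi_u'\}$. So \eqref{cancel} shows that the eigenspaces afford, in
some order, $\rho_{f,\ell}\otimes\chi_u$ and its conjugate. The former
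corresponds to $h_u$, and conjugation exchanges the two places above $p$.
\end{proof}

\section{Further applications}

\subsection{Degree $2$}
When $d=1$, property (S3) says that $\rho_\ell^\vee$ is odd. Proposition
\ref{criterion} with $\gamma=1$ is then Serre's original argument. It gives
$\rho_\ell^\vee\simeq\rho_{f,\ell}$ for all $\ell$, which is
\cite[Theorem 4.1.1]{ALLL}.

\subsection{QM over a quadratic field}
We also obtain the decomposition of \cite[Theorem 4.2.3]{ALLL}, under the same
hypothesis on $F$ as above.

\begin{theorem}
Keep the hypotheses of Theorem \ref{main}, except that now
$\Q(\sqrt s)=\Q(\sqrt t)$ is a quadratic field. Then there is a newform $f$ of
weight $\kappa$ such that
$\rho_\ell^\vee\simeq\rho_{f,\ell}\oplus(\rho_{f,\ell}\otimes\theta_s)$ for
every $\ell$.
\end{theorem}

\begin{proof}
Take any $j_s,j_t\in M_2(\C)$ satisfying \eqref{quat}. Put $\gamma(g)=1$ if
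$\theta_s(g)=1$, and $\gamma(g)=ij_sj_t$ otherwise. Then $\gamma$ is a
representation isomorphic to $1\oplus\theta_s$. It satisfies \eqref{conj}, and
hence also \eqref{twists}, with the four characters in $\Theta$ counted with
multiplicity. The proofs of Proposition \ref{factor} and Theorem \ref{main}(1)
apply to this $\gamma$ without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and
the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton
Univ. Press, 1989.

\bibitem{ALLL} A. O. L. Atkin, W.-C. W. Li, T. Liu and L. Long, \emph{Galois
representations with quaternion multiplication associated to noncongruence
modular forms}, Trans. Amer. Math. Soc. 365 (2013), 6217--6242. Statements are
numbered as in arXiv:1005.4105.

\bibitem{ALL} A. O. L. Atkin, W.-C. W. Li and L. Long, \emph{On Atkin and
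Swinnerton-Dyer congruence relations (2)}, Math. Ann. 340 (2008), 335--358.

\bibitem{BM} C. Breuil and A. M\'ezard, \emph{Multiplicit\'es modulaires et
repr\'esentations de $\GL_2(\Z_p)$ et de $\Gal(\overline\Q_p/\Q_p)$ en
$\ell=p$}, Duke Math. J. 115 (2002), 205--310.

\bibitem{Ca} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19
(1986), 409--468.

\bibitem{Fa} G. Faltings, \emph{Crystalline cohomology and $p$-adic
Galois-representations}, in Algebraic analysis, geometry, and number theory,
Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem{FL} J.-M. Fontaine and G. Laffaille, \emph{Construction de
repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982),
547--608.

\bibitem{GY} F. Q. Gouv\^ea and N. Yui, \emph{Rigid Calabi--Yau threefolds over
$\Q$ are modular}, Expo. Math. 29 (2011), 142--149.

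\bibitem{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some
simple Shimura varieties}, Ann. of Math. Stud. 151, Princeton Univ. Press, 2001.

\bibitem{He} G. Henniart, \emph{Induction automorphe globale pour les corps de
nombres}, Bull. Soc. Math. France 140 (2012), 1--17.

\bibitem{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity
conjecture (I), (II)}, Invent. Math. 178 (2009), 485--504 and 505--586. Section
numbers refer to (I).

\bibitem{Kis} M. Kisin, \emph{Modularity of $2$-adic Barsotti--Tate
representations}, Invent. Math. 178 (2009), 587--634.

\bibitem{KisFM} M. Kisin, \emph{The Fontaine--Mazur conjecture for $\GL_2$},
J. Amer. Math. Soc. 22 (2009), 641--690.

\bibitem{La} R. P. Langlands, \emph{Base change for $\GL(2)$}, Ann. of Math.
Stud. 96, Princeton Univ. Press, 1980.

\bibitem{LR} E. Lapid and J. Rogawski, \emph{On twists of cuspidal
representations of $\GL(2)$}, Forum Math. 10 (1998), 175--197.

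\bibitem{LLL} W.-C. W. Li, T. Liu and L. Long, \emph{Potentially $\GL_2$-type
Galois representations associated to noncongruence modular forms}, Trans. Amer.
Math. Soc. 371 (2019); arXiv:1609.06414.

\bibitem{LLY} W.-C. W. Li, L. Long and Z. Yang, \emph{On Atkin--Swinnerton-Dyer
congruence relations}, J. Number Theory 113 (2005), 117--148.

\bibitem{LY} T. Liu and J.-K. Yu, \emph{On automorphy of certain Galois
representations of $\mathrm{GO}_4$-type}, J. Number Theory 161 (2016).

\bibitem{Long} L. Long, \emph{On Atkin and Swinnerton-Dyer congruence relations
(3)}, J. Number Theory 128 (2008), 2413--2429.

\bibitem{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually
reducible case}, J. Amer. Math. Soc. 35 (2022), 1031--1169.

\bibitem{Ri77} K. A. Ribet, \emph{Galois representations attached to eigenforms
with Nebentypus}, in Modular functions of one variable V, Lecture Notes in Math.
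601, Springer, 1977, 17--51.

\bibitem{Ri92} K. A. Ribet, \emph{Abelian varieties over $\Q$ and modular
forms}, in Algebra and topology 1992, Korea Adv. Inst. Sci. Tech., 1992, 53--79.

\bibitem{Sch85} A. J. Scholl, \emph{Modular forms and de Rham cohomology;
Atkin--Swinnerton-Dyer congruences}, Invent. Math. 79 (1985), 49--77.

\bibitem{Sch96} A. J. Scholl, \emph{Vanishing cycles and non-classical parabolic
cohomology}, Invent. Math. 124 (1996), 503--524.

\bibitem{SeLF} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67,
Springer, 1979.

\bibitem{Se87} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de
degr\'e $2$ de $\Gal(\overline\Q/\Q)$}, Duke Math. J. 54 (1987), 179--230.

\end{thebibliography}

\end{document}
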